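\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pR}{\mathsf R}
\newcommand{\pL}{\mathsf L}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\setlist{itemsep=2pt,topsep=4pt}
\title{\bfseries Settling the Six-Agent Case of\\ Connected $\boldsymbol{\varepsilon}$-Envy-Free Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
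\begin{document}
\maketitle

\begin{abstract}
A connected $\eps$-envy-free division of a cake can be found with $\poly(\log(1/\eps))$ Robertson--Webb queries when there are at most five agents. Mackenzie and Suzuki recently showed that seven agents require $(1/\eps)^{\Omega(1)}$ queries, and left the case of six agents open.

We give a deterministic protocol for six agents that uses $\poly(\log(1/\eps))$ queries. Polylogarithmic query complexity is therefore possible exactly when there are at most six agents. The result holds for all nonatomic additive valuations, with no assumption on densities. It also holds, with value queries alone, for monotone valuations with a known Lipschitz bound. When such valuations are given by polynomial-time evaluation procedures, our algorithm runs in polynomial time, whereas the seven-agent problem is known to be UEOPL-hard.
\end{abstract}

\section*{Use of AI tools}
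An AI system developed the proofs and wrote this paper. The proofs have not been checked in a proof assistant.

\section{Introduction}

In connected cake cutting, $n$ agents with different preferences share the interval $[0,1]$, and each must receive a single subinterval. The division is \emph{$\eps$-envy-free} if no agent values another agent's interval more than $\eps$ above her own. A division with no envy at all always exists~\cite{Stromquist,Woodall,Su}, but for $n\ge3$ no finite Robertson--Webb (RW) protocol is guaranteed to find one~\cite{Stromquist2008}. The natural question is how the number of queries depends on $\eps$. For additive valuations and fixed $n\ge3$, Br\^anzei and Nisan~\cite{BN} placed the answer between $\Omega(\log(1/\eps))$ and $O(1/\eps)$.

Polylogarithmic protocols were found for three agents~\cite{DQS,BN}, then for four~\cite{HR}, and recently for five~\cite{MS,FHLT}. Mackenzie and Suzuki~\cite{MS} also proved that every fixed $n\ge7$ requires $\Omega(\eps^{-1/3})$ queries. For six agents, the exponential gap between the two bounds of~\cite{BN} remained. We show that six agents lie on the efficient side.

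\subsection{Our Results}

\paragraph{Query complexity.}
For six monotone $L$-Lipschitz valuations we give a deterministic protocol with $O(\log^{25}(L/\eps))$ value queries (Theorem~\ref{thm:monotone}). It yields an RW protocol with $O(\log^{26}(1/\eps))$ queries for arbitrary nonatomic additive valuations (Theorem~\ref{thm:additive}). With the earlier bounds in Table~\ref{tab:bounds}, this completes the classification.

\begin{theorem}[Query complexity]
Fix $n\ge3$. For nonatomic additive valuations, the deterministic RW query complexity of connected $\eps$-envy-free division is $(\log(1/\eps))^{\Theta(1)}$ if $n\le6$, and $(1/\eps)^{\Theta(1)}$ if $n\ge7$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{RW query bounds for a fixed number of agents with additive valuations. The new bound is in bold; the previous upper bound for six agents was $O(1/\eps)$~\cite{BN}.}
\label{tab:bounds}
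\medskip
\begin{tabular}{@{}cll@{}}
\toprule
Agents & Upper bound & Lower bound\\
\midrule
$3$ & $O(\log(1/\eps))$~\cite{BN} & $\Omega(\log(1/\eps))$~\cite{BN}\\
$4$ & $O(\log(1/\eps))$~\cite{MS} & $\Omega(\log(1/\eps))$~\cite{BN}\\
$5$ & $O(\log^2(1/\eps))$~\cite{MS} & $\Omega(\log(1/\eps))$~\cite{BN}\\
$6$ & $\boldsymbol{O(\log^{26}(1/\eps))}$ (Theorem~\ref{thm:additive}) & $\Omega(\log(1/\eps))$~\cite{BN}\\
$\ge7$ & $O(1/\eps)$~\cite{BN} & $\Omega(\eps^{-1/3})$~\cite{MS}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Computational complexity.}
The six-agent algorithm runs in polynomial time when the valuations are given by polynomial-time evaluation procedures and $L$ and $\eps$ are written in binary (Theorem~\ref{thm:time}). For every fixed $n\ge7$ the problem is UEOPL-hard~\cite[Theorem~5.2]{MS}. Six is therefore the largest tractable number of agents, unless all of UEOPL is solvable in polynomial time.

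We have not optimised the exponents, and the hidden constants are very large. The optimal power of $\log(1/\eps)$ for six agents remains open.

\subsection{Technical overview}

\paragraph{A search in five dimensions.}
We work directly with the five cuts $x_1,\dots,x_5$. For a box of cut vectors, constantly many queries give a bipartite graph recording which pieces each agent might favour in that box. We maintain a region whose boundary has nonzero degree for the excess demand, and repeatedly split it. The main obstacle to computing this degree is a four-dimensional box whose graph is \emph{elementary}: every nonempty proper set of pieces has more possible claimants than members. We call a surface \emph{cleared} once it has been subdivided so that no such box, and no box of one further exceptional kind, remains.

\paragraph{What can block a hyperplane.}
A bisection procedure either clears a hyperplane in logarithmically many rounds, finds a solution, or returns a long monotone sequence of offending boxes. Counting claimants restricts the direction of this sequence. On a hyperplane $x_1=t$, the other four cuts must move together, and the agents must divide into three pairs claiming the first, second and last pieces. We call such a sequence a \emph{witness}. With five agents it could not occur. With six, we cannot always clear the hyperplane, and must split the region along another surface.

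\paragraph{Cutting through a witness.}
Monotonicity limits the preferences that can coexist with a witness elsewhere in the domain. We use these limits to construct a piecewise axis-parallel surface through the witness. All its faces can be cleared, except possibly those perpendicular to the first axis. If one of those is blocked, it contains a new witness whose range of fifth cuts is nested in the old range and at most half as long. After logarithmically many repetitions we obtain a cleared surface. A potential argument shows that logarithmically many such surfaces remove the obstacle from $x_1=t$, and binary search on $x_1$ can continue.

\subsection{Related work}

\paragraph{Algorithms for small populations.}
The closest work is that of Mackenzie and Suzuki~\cite{MS}. Their five-agent search uses a winding number of excess demand. It relies on the fact that five votes among three pieces leave some piece with at most one vote, and they identify this as a place where the number five is needed. Our witnesses describe how that count fails for six agents. Filos-Ratsikas, Hollender, Latifian and Tyrovolas~\cite{FHLT} independently solved the five-agent case, using divisions that satisfy Hall's condition with a surplus and an enumeration of indifference graphs. The linear perturbation that makes our valuations strictly monotone follows Hollender and Rubinstein~\cite{HR}.

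\paragraph{Topological search and matching.}
Deng, Qi and Saberi~\cite{DQS} used bisection guided by a boundary index for cake cutting. Combining a topological argument with matchings goes back to Woodall~\cite{Woodall}; see also Igarashi and Meunier~\cite{IM}. Computing degrees from sign information on a subdivided boundary is an established numerical technique~\cite{Kearfott,FR}. Our version uses the acyclic carrier argument~\cite[Section~13]{Munkres}, and allows undetected solutions on the boundary. Elementary bipartite graphs are classical in matching theory~\cite{LP}.

\paragraph{Computational hardness.}
Without monotonicity, polynomially many queries are needed already for three agents~\cite{HMR}. For additive valuations the problem is PPAD-complete when the number of agents is part of the input~\cite{KRS}, and for every fixed $n\ge13$ when valuations are described succinctly~\cite{MS}.

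\section{Model and preliminaries}

\subsection{Valuations and queries}
Agent $i$ values the interval $[a,b]\subseteq[0,1]$ at $v_i(a,b)\in[0,1]$, and $v_i(a,b)=0$ for $b\le a$. The valuation is \emph{monotone} if it is nondecreasing under inclusion. It is \emph{$L$-Lipschitz} if $|v_i(a,b)-v_i(a',b')|\le L(|a-a'|+|b-b'|)$ for all endpoints. It is \emph{additive} if it comes from a nonatomic probability measure. All allocations in this paper divide the entire cake into intervals, one for each agent.

A \emph{value query} returns $v_i(a,b)$. The RW model also permits \emph{cut queries}, which specify $a$ and a value and ask for an endpoint $b$ attaining that value. In the computational model, the input consists of $L$ and $\eps$ in binary, and descriptions from which $v_i(a,b)$ can be computed exactly, in polynomial time, at rational endpoints. We use the following transfer between valuation classes.

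\begin{proposition}[{\cite[Proposition~C.5]{MS}}]\label{prop:transfer}
Suppose that, for every $0<\eta<1$, a connected $\eta$-envy-free allocation for $n$ monotone $n$-Lipschitz valuations can be found deterministically with $T(\eta)$ value queries. Then, for $0<\eps\le1$, a connected $\eps$-envy-free allocation for $n$ arbitrary additive valuations can be found deterministically with $O(n^2(T(\eps/2)+n)\log(1/\eps))$ RW queries.
\end{proposition}

Logarithmic factors in complexity bounds are taken to be at least one.

\subsection{Cut vectors and demand graphs}
Fix six monotone $L$-Lipschitz valuations, with $L\ge1$ and $0<\eps\le1$. Put
\[
 \kappa=\eps/2,\qquad \Lambda=L+1,\qquad \theta=\frac{\kappa}{25\Lambda},\qquad \lambda=\log_2(1/\theta).
\]
We allow cut vectors anywhere in $D=[-1,2]^5$, ordered or not, and set $x_0=0$ and $x_6=1$. The pieces are numbered $0,\dots,5$. Piece $j$ has signed length $x_{j+1}-x_j$, and agent $i$ gives it the score
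\[
 u_{ij}(x)=v_i(\clip x_j,\clip x_{j+1})+\kappa(x_{j+1}-x_j),
\]
where $\clip$ is the nearest-point map to $[0,1]$. The score has the sign of the length. It increases in $x_{j+1}$ and decreases in $x_j$, at rates between $\kappa$ and $\Lambda$. Each difference $u_{ij}-u_{ij'}$ is therefore monotone in every coordinate and $4\Lambda$-Lipschitz. Distances and diameters refer to the maximum norm.

A \emph{solution} is a point $x\in D$ with a bijection $\pi$ from agents to pieces such that
\[
 u_{i\pi(i)}(x)\ge u_{ij}(x)-4\Lambda\theta\qquad\text{for all }i,j.
\]
Some piece has length at least $1/6$, and hence score at least $\kappa/6>4\Lambda\theta$ for every agent. In a solution every piece thus has a positive score for its owner, so $0<x_1<\dots<x_5<1$. The envy in the original valuations is at most $4\Lambda\theta+\kappa\le\eps$. It suffices to find a solution.

A \emph{box} is a product of closed intervals, its \emph{sides}, some of which may be points. A \emph{flat} is a box obtained from $D$ by fixing some coordinates. A \emph{grid} on a box divides each nondegenerate side into finitely many intervals; its \emph{cells} are the resulting closed boxes of the same dimension. For a finite set $X\subset[-1,2]$, the \emph{$X$-grid} uses the division points $X$ on every free axis.

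At each point, every agent ranks the pieces by score, breaking ties by piece number. The \emph{demand graph} $\Gamma(B)$ of a box $B\subseteq D$ joins agent $i$ to piece $j$ if, for every $j'\ne j$, she ranks $j$ above $j'$ at some point of $B$. Every agent has an edge. By coordinatewise monotonicity, $\Gamma(B)$ is determined by the rankings at the corners of $B$. The definition gives the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:sub} If $B'\subseteq B$, then $\Gamma(B')\subseteq\Gamma(B)$.
\item\label{g:small} If $B$ has diameter at most $\theta$, then any point of $B$ and any perfect matching of $\Gamma(B)$ form a solution.
\item\label{g:conflict} If $u_{ij}-u_{ij'}$ is strictly larger at every point of $B'$ than at every point of $B$, then $(i,j)\in\Gamma(B)$ and $(i,j')\in\Gamma(B')$ cannot both hold.
\end{enumerate}

\subsection{Types and directions}
A \emph{type} is a bipartite graph between the agents and the pieces that is the support of a doubly stochastic $6\times6$ matrix. Every type contains a perfect matching. Its connected components are its \emph{blocks}, and each has equally many agents and pieces. Its \emph{rank} is six minus the number of blocks. Write $N(T)$ for the set of agents adjacent to a set $T$ of pieces, and $N(j)$ for $N(\{j\})$. Summing the matrix entries in the columns $T$ gives
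\begin{equation}\label{eq:surplus}
 |N(T)|\ge|T|,\quad\text{with strict inequality unless $T$ is the piece set of a union of blocks.}
\end{equation}

A type is \emph{elementary} if it has one block. It is \emph{split} if it has two blocks, each containing exactly one piece from each of $\{0,1\}$, $\{2,3\}$ and $\{4,5\}$. An elementary type is \emph{paired} if $N(0),N(1),N(5)$ are disjoint. By~\eqref{eq:surplus}, these three sets then have two agents each, and we call $N(1)$ the \emph{pair} of the type. A box $B$ \emph{carries} a type $\tau$ if $\tau\subseteq\Gamma(B)$.

\begin{definition}
A four-dimensional box is \emph{clear} if it carries no elementary type and, in case its fixed coordinate is $x_2$ or $x_4$, no split type.
\end{definition}

For $\sigma\in\{-1,0,1\}^5$, put $\sigma_0=\sigma_6=0$. We say that piece $j$ \emph{grows} if $\sigma_j<\sigma_{j+1}$, \emph{shrinks} if $\sigma_j>\sigma_{j+1}$, is \emph{unmoved} if $\sigma_j=\sigma_{j+1}=0$, and \emph{slides} otherwise. Let $G$, $S$ and $U$ be the sets of growing, shrinking and unmoved pieces. If $\sigma\ne0$, then $G$ and $S$ are nonempty. We abbreviate the entries $\pm1$ to $\pm$. Fact~\ref{g:conflict} has the following special case.
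\begin{enumerate}[label=(G\arabic*),start=4]
\item\label{g:orthant} Let $\sigma\in\{-,+\}^5$. Suppose that $\sigma_k(y_k-x_k)\ge0$ for all $x\in B$, $y\in B'$ and all $k$, with strict inequality for $k\ge2$. Then no agent has both an edge to $G$ in $\Gamma(B)$ and an edge to $S$ in $\Gamma(B')$.
\end{enumerate}

\section{Six agents}

\begin{theorem}\label{thm:monotone}
Given $L\ge1$ and $0<\eps\le1$, a deterministic protocol finds a connected $\eps$-envy-free allocation for six monotone $L$-Lipschitz valuations using $O(\log^{25}(L/\eps))$ value queries.
\end{theorem}

\begin{theorem}\label{thm:additive}
For six additive valuations and $0<\eps\le1$, a deterministic protocol finds a connected $\eps$-envy-free allocation using $O(\log^{26}(1/\eps))$ RW queries.
\end{theorem}

\begin{theorem}\label{thm:time}
For six monotone Lipschitz valuations given by polynomial-time evaluation procedures, a connected $\eps$-envy-free allocation can be computed deterministically in time polynomial in the input length.
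\end{theorem}

Section~\ref{sec:refine} gives the subdivision procedure, and Section~\ref{sec:search} reduces the search to finding surfaces made of clear boxes. Sections~\ref{sec:witness} and~\ref{sec:cut} construct such surfaces, and Section~\ref{sec:protocol} assembles the protocol.

Any procedure below may find a solution, in which case the whole algorithm stops. \emph{We leave this alternative out of the statements of the procedures.}

\subsection{Refining a grid}\label{sec:refine}

We shall refine grids in dimensions up to an absolute constant $d_*$, fixed in Section~\ref{sec:witness}. Put $\delta=\theta^{(d_*+1)^2}$, so that $\log(1/\delta)=O(\lambda)$.

\begin{definition}
Boxes $B_1,\dots,B_m\subset\R^d$, with $m\ge3$, form a \emph{run} with \emph{direction} $\sigma\in\{-1,0,1\}^d\setminus\{0\}$ if there is a scale $\rho\in[\delta,\theta]$ such that, for all $a<b$, $x\in B_a$ and $y\in B_b$,
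\[
 \sigma_k(y_k-x_k)\ge\rho\quad\text{if }\sigma_k\ne0,\qquad
 |y_k-x_k|\le3\theta\rho\quad\text{if }\sigma_k=0.
\]
\end{definition}

Reversing a run negates its direction. A subsequence with at least three boxes is again a run. A run in a flat is also a run in $D$, with $\sigma_k=0$ in the fixed coordinates.

\begin{lemma}\label{lem:refine}
Fix $d\le d_*$ and $m\ge3$. Consider a grid on a $d$-dimensional box, with some cells declared \emph{active}. In polynomial time one can find one of the following:
\begin{enumerate}[label=(\alph*)]
\item an active cell of diameter at most $\theta$;
\item a run of $m$ active cells;
\item $O(1)$ grid intervals, each longer than $\delta$, such that every active cell has one of them as a side.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) fails. Put $\delta_s=\theta^{1+sd}$. For each active cell, choose $s\in\{0,\dots,d\}$ such that none of its $d$ side lengths lies in $(\delta_{s+1},\delta_s]$. Call a side \emph{long} if its length exceeds $\delta_s$. Every active cell has a long side. Group the cells by $s$ and by the set of long coordinates. In each group, greedily choose a maximal family in which no two cells have the same side in any long coordinate. If all these families are smaller than a suitable constant, their long sides give (c).

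Otherwise, order a large family arbitrarily. Colour each pair of its cells by recording, for every coordinate, the relative order of the two sides and which of the ranges
\[
 (\delta_s,\infty),\qquad (\delta_s\theta^{c+1},\delta_s\theta^c]\quad(0\le c<d),\qquad [0,\delta_{s+1}]
\]
contains the distance between them. By Ramsey's theorem, any sufficiently large constant number of cells includes $m$ cells whose pairs all have one colour.

In a long coordinate their sides are distinct and monotonically ordered. The second side lies between the first and the third, so the recorded range is $(\delta_s,\infty)$. Consequently one of the $d$ middle ranges, say $(\theta\rho,\rho]$, is recorded for no coordinate. In each coordinate, either all distances exceed $\rho$ or all are at most $\theta\rho$. In the latter case the sides are not long, so their lengths are at most $\delta_{s+1}\le\theta\rho$. The $m$ cells form a run of scale $\rho$.
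\end{proof}

A \emph{round} bisects the intervals in (c). To \emph{refine} a grid is to perform rounds until no active cell remains, or until (a) or (b) occurs. In all our applications the sides have length at most $3$, and a cell that is active after a round lies in a cell that was active before it. Each round halves a side longer than $\delta$ in every active cell. Hence \emph{refinement takes $O(\lambda)$ rounds and creates $O(\lambda)$ new division points}, whatever the initial grid.

Outcome (a) will always give a solution by~\ref{g:small}. In outcome (b), by asking for a longer run and taking a subsequence, we may assume that any attribute with constantly many values is the same for all its boxes. In particular this applies to their demand graphs.

\begin{lemma}\label{lem:directions}
Suppose that all boxes of a run in $D$ with direction $\sigma$ carry the type $\tau$.
\begin{enumerate}[label=(\alph*)]
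\item The neighbourhoods $N(G)$, $N(S)$ and $N(U)$ in $\tau$ are pairwise disjoint.
\item Let $\tau$ be elementary or split. If $\sigma_1=0$, then $\sigma=\pm(0,+,+,+,+)$ and $\tau$ is paired. If $\sigma_5=0$, then $\sigma=\pm(+,+,+,+,0)$ and $N(0),N(4),N(5)$ are disjoint sets of two agents each.
\item If $\tau$ is elementary and $\sigma_3=0$, then $\sigma_1=\sigma_2\ne0$ and $\sigma_4=\sigma_5\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
From any point of $B_1$ to any point of $B_2$, the score of a growing piece rises by at least $\kappa\rho-3\Lambda\theta\rho>6\Lambda\theta\rho$. That of a shrinking piece falls by at least as much, and that of an unmoved piece changes by at most $6\Lambda\theta\rho$. Thus~\ref{g:conflict} gives (a).

The other parts use a counting rule. Suppose that the pieces that do not slide are partitioned into classes with pairwise disjoint neighbourhoods. Then
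\begin{equation}\label{eq:count}
 \text{a block that meets $g\ge2$ classes contains at least $g$ sliding pieces.}
\end{equation}
Indeed, each of the $g$ intersections has more neighbours than pieces by~\eqref{eq:surplus}, and the block has equally many agents and pieces.

If $\sigma_1=0$, then piece $0$ is unmoved, so $G,S,U$ are all nonempty. In a split type some block would meet two of these classes. It would then have at least four pieces by~\eqref{eq:count}, which is impossible. So $\tau$ is elementary and three pieces slide. These can only be $2,3,4$. This determines $\sigma$ up to sign, and (a) shows that $\tau$ is paired. The case $\sigma_5=0$ is symmetric. For (c), at least two pieces slide, and only pieces $1$ and $4$ can do so.
\end{proof}

\begin{lemma}\label{lem:flats}
Let $\Phi$ be a flat of dimension $d\in\{1,2,3\}$. One can compute a set $C(\Phi)$ of $O(\lambda)$ numbers such that no cell of the $C(\Phi)$-grid on $\Phi$ carries a type of rank $d+1$, with one exception: split types are permitted if $d=3$ and $\Phi$ fixes $x_2$ and $x_4$.
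\end{lemma}
\begin{proof}
Refine the trivial grid on $\Phi$, declaring a cell active if it carries a forbidden type. If no active cell remains, let $C(\Phi)$ be the set of all division points. It remains to treat a run whose boxes carry a common forbidden type $\tau$.

Suppose first that its direction has only one nonzero entry, $\sigma_k$. Take $x\in B_2$, an edge $(i,j)$ of $\tau$, and a piece $j'\ne j$. The function $f=u_{ij}-u_{ij'}$ is nonnegative at a point of $B_1$ and at a point of $B_3$. It is monotone in coordinate $k$, so at one of these points it remains nonnegative when that coordinate is replaced by $x_k$. The other coordinates are within $3\theta\rho\le\theta$ of those of $x$. Thus $f(x)\ge-4\Lambda\theta$, and $x$ with any perfect matching of $\tau$ is a solution.

We show that $\sigma$ cannot have two or more nonzero entries. Call a piece \emph{rigid} if both its endpoints are constant on $\Phi$. Every agent ranks the rigid pieces in the same strict order throughout $\Phi$. Distinct rigid pieces therefore have disjoint neighbourhoods in $\tau$.

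Let $d=2$, so that $\tau$ has three blocks. The unmoved pieces are exactly the rigid ones, and there are at least two. Use $G$, $S$ and the individual rigid pieces as classes. At most one piece slides, so by~\eqref{eq:count} each block meets at most one class. There are at least four classes, a contradiction.

Let $d=3$, so that $\tau$ has two blocks. If $U\ne\emptyset$, some block meets two of $G,S,U$, so two pieces slide. The three free coordinates are then consecutive and have equal signs. Exactly two pieces slide, and $U$ consists of two rigid pieces. We again have four classes, but by~\eqref{eq:count} the two blocks together meet at most three.

Hence $U=\emptyset$. This means that $\sigma_1,\sigma_5\ne0$ and that no two consecutive entries vanish. So $\Phi$ fixes $x_2$ and $x_4$, and $\sigma_3\ne0$. No piece slides, and the piece sets of the two blocks are $G$ and $S$. Thus $\tau$ is split, which is the permitted exception.
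\end{proof}

We run this procedure deterministically, so that $C(\Phi)$ depends only on $\Phi$ and the instance.

\subsection{A search principle}\label{sec:search}

\paragraph{Excess demand.}
Let $\Sph$ be the unit four-sphere in $\Pi=\{z\in\R^6:\sum_jz_j=0\}$. Let $\Gamma$ be a graph in which every agent has an edge. Its polytope of \emph{excess demands} $P(\Gamma)\subset\Pi$ consists of the vectors $(\sum_iM_{ij}-1)_j$, where $M$ ranges over the row-stochastic matrices supported in $\Gamma$. Let $K(\Gamma)$ be the intersection of $\Sph$ with the cone generated by $P(\Gamma)$, and write $K(B)=K(\Gamma(B))$.

The relative interior of $P(\Gamma)$ is the image of the matrices with support exactly $\Gamma$. The cone is therefore a linear subspace exactly when $\Gamma$ is a type. In that case it is spanned by the vectors $e_j-e_{j'}$ for pieces with a common neighbour, so its dimension is the rank. A convex cone that is not a subspace contains a vector $c$ but not $-c$, and is star-shaped about $c$ even after the origin is removed. Hence
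\begin{equation}\label{eq:K}
 K(\Gamma)\text{ is }
 \begin{cases}
 \text{a great sphere of dimension }r-1,&\text{if $\Gamma$ is a type of rank $r$},\\
 \text{contractible},&\text{if $\Gamma$ is not a type.}
 \end{cases}
\end{equation}
For $r=0$ the sphere is empty. Note that a graph containing an elementary type has $K(\Gamma)=\Sph$, and so is itself elementary.

There are finitely many graphs. We fix, independently of the instance, a triangulation of $\Sph$ in which every $K(\Gamma)$ is a subcomplex. All chains and reduced homology groups $\rH$ have coefficients modulo two.

\paragraph{Tiles.}
The algorithm maintains a finite set $X\subset[-1,2]$, which starts as the multiples of $1/16$ and only grows. For a flat $\Phi$ of positive dimension, put
\[
 X(\Phi)=X\cup\bigcup\{C(\Psi):\Psi\supseteq\Phi\text{ is a flat of dimension at most }3\}.
\]
A \emph{tile} is a point, or a cell of the $X(\Phi)$-grid on some flat $\Phi$. In dimensions four and five, tiles are simply cells of the $X$-grid. Since $X(\Phi')\supseteq X(\Phi)$ for $\Phi'\subseteq\Phi$, each facet of a tile is a union of tiles.

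Let $\Sigma$ be a finite union of tiles of one dimension. These tiles, the tiles making up their facets, and so on, generate a chain complex $\mathcal T(\Sigma,X)$. It is a subcomplex of the cellular chain complex of any common product grid, with the tiles as a basis. For $X\subseteq X'$, subdivision identifies it with a subcomplex of $\mathcal T(\Sigma,X')$.

Call $\Sigma$ \emph{safe} if each of its tiles is contained in a clear box. In that case
\begin{equation}\label{eq:acyclic}
 \rH_d(K(B))=0\qquad\text{for every $d$-dimensional tile $B$ of }\mathcal T(\Sigma,X).
\end{equation}
By~\eqref{eq:K}, we need only check that $\Gamma(B)$ is not a type of rank $d+1$. For $d=4$ this follows from clearness. For $d=0$ every agent has just one edge. For $1\le d\le3$ it follows from Lemma~\ref{lem:flats}. The exception there does not arise: a clear box containing a three-dimensional tile with $x_2,x_4$ fixed must itself fix $x_2$ or $x_4$, and so carries no split type.

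A \emph{realisation} is a chain map $\varphi$ from $\mathcal T(\Sigma,X)$ to the simplicial chains of $\Sph$ that sends points to vertices and each tile $B$ to a chain in $K(B)$. Any two realisations $\varphi,\varphi'$ on a safe set are chain homotopic within the sets $K(B)$. To see this, define the homotopy $h$ by increasing dimension. The chain $\varphi(B)+\varphi'(B)+h(\partial B)$ is a reduced cycle in $K(B)$, and by~\eqref{eq:acyclic} it bounds a chain $h(B)$ there.

\begin{definition}
Let $\Omega$ be a union of $r$-dimensional tiles in an $r$-dimensional flat, where $1\le r\le5$. Let $\partial\Omega$ be its boundary in its affine hull. We call $\Omega$ a \emph{certified region} if
\begin{enumerate}[label=(\roman*)]
\item $\partial\Omega$ is safe and, when $r\le4$, $\Omega$ is a box contained in a clear box;
\item a great sphere $\Sph_\Omega$ of dimension $r-1$ contains $K(B)$ for every box $B\subseteq\Omega$;
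\item some realisation $\varphi$ on $\partial\Omega$ has $[\varphi(\partial\Omega)]\ne0$ in $\rH_{r-1}(\Sph_\Omega)$.
\end{enumerate}
For $r=5$ we have $\Sph_\Omega=\Sph$. The realisation refers to the set $X$ at the time of certification.
\end{definition}

\begin{lemma}\label{lem:split}
Let $\Omega$ be certified, of dimension $r$. Suppose that, after enlarging $X$ to $X'$, its tiles are divided between $\Omega_1$ and $\Omega_2$ so that $\partial\Omega_1\cup\partial\Omega_2$ is safe. If $r\le4$, suppose also that both parts are boxes. Then one can certify $\Omega_1$ or $\Omega_2$, or find a certified region of smaller dimension.
\end{lemma}
\begin{proof}
Try to construct a realisation $\varphi'$ on $\mathcal T(\partial\Omega_1\cup\partial\Omega_2,X')$ by increasing dimension. For a point $B$, choose a vertex of $K(B)$. If $K(B)$ is empty, then $\Gamma(B)$ is a perfect matching and we have a solution. For a tile $B$ of dimension $d\ge1$, choose a chain in $K(B)$ with boundary $\varphi'(\partial B)$; this is a linear system of constant size. If there is no such chain, then $\varphi'(\partial B)$ is nonzero in $\rH_{d-1}(K(B))$. By~\eqref{eq:K}, $K(B)$ is then a great sphere of dimension $d-1$. So $B$ is certified with $\Sph_B=K(B)$, and $d<r$.

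Otherwise $\varphi'$ exists. By~\ref{g:sub}, it restricts to a realisation on $\mathcal T(\partial\Omega,X)$. This restriction is chain homotopic, within $\Sph_\Omega$, to the realisation that certified $\Omega$. Therefore
\[
 [\varphi'(\partial\Omega_1)]+[\varphi'(\partial\Omega_2)]=[\varphi'(\partial\Omega)]\ne0,
\]
and one of the two parts is certified.
\end{proof}

\begin{lemma}\label{lem:ends}
The domain $D$ is certified. A certified region of diameter at most $\theta$ gives a solution. From any certified region of dimension at most four, one can find a solution while adding $O(\lambda)$ numbers to $X$.
\end{lemma}
\begin{proof}
At each point of $\partial D$, some piece has length at most $-1/5$ and some piece has length at least $1/6$. Lengths vary by at most $1/8$ on a tile. So for each tile $B\subseteq\partial D$, the set $E(B)$ of pieces with negative length throughout $B$ is nonempty, and these pieces have no edges in $\Gamma(B)$. No such tile carries a type. Thus $\partial D$ is safe, and a realisation $\varphi$ exists by~\eqref{eq:K}.

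The contractible set $K'(B)=\{z\in\Sph:z_j<0\text{ for all }j\in E(B)\}$ contains $K(B)$, and $K'(B')\subseteq K'(B)$ when $B'\subseteq B$. The affine bijection $x\mapsto(x_{j+1}-x_j-1/6)_j$ from $\R^5$ to $\Pi$ sends an interior point of $D$ to zero. Followed by radial projection, it gives a homeomorphism $\partial D\to\Sph$ that also maps each $B$ into $K'(B)$. The chain homotopy construction above, applied to singular chains and the sets $K'(B)$, shows that $\varphi(\partial D)$ is homologous to the image of $\partial D$ under this homeomorphism. Hence $D$ is certified.

Let $\Omega$ be certified and let $B$ be its bounding box. A nonzero top-dimensional cycle covers $\Sph_\Omega$, so $K(B)\supseteq\Sph_\Omega$. Equality holds, since either $\Sph_\Omega=\Sph$ or $B=\Omega$. By~\eqref{eq:K}, $\Gamma(B)$ is a type. If the diameter is at most $\theta$, then~\ref{g:small} gives a solution.

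Finally, a certified region of dimension at most four lies in a clear box, so every bisection of it satisfies the hypothesis of Lemma~\ref{lem:split}. Repeatedly bisect a longest side. The dimension drops at most three times, so $O(\lambda)$ bisections reach diameter $\theta$.
\end{proof}

From now on we assume that Lemma~\ref{lem:split} always certifies one of two five-dimensional parts. Otherwise Lemma~\ref{lem:ends} finishes the search.

\subsection{Witnesses and their consequences}\label{sec:witness}

We refer to $x_1$ as \emph{time}. Let $H$ be a constant larger than six times the number of types, and put $Q=5H$ and $d_*=8H+1$.

\begin{definition}
A \emph{witness at time $t\in(-1,2)$} is a run of $5Q$ boxes in the flat $x_1=t$, with direction $(0,+,+,+,+)$, all having the same paired demand graph. Its \emph{span} is the smallest interval containing the $x_5$-sides of its boxes.
\end{definition}

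By Lemma~\ref{lem:directions}(b), every sufficiently long run of non-clear boxes in $x_1=t$ contains a witness, after reversal if necessary. A span has length at least $\delta$.

Fix a witness, and let $N$ denote neighbourhoods in its graph. Divide its boxes into $Q$ consecutive groups of five, called \emph{levels} $1,\dots,Q$. In each coordinate $k\in\{2,3,4,5\}$, place a \emph{mark} at the midpoint of every gap between consecutive boxes. Let $q_k^a$ be the mark between levels $a$ and $a+1$.

A box $B$ \emph{respects} the witness if it lies in $\{x_1\ge t\}$ or $\{x_1\le t\}$, and none of its last four sides has a mark of that coordinate in its interior. Each of those sides meets the corresponding side of at most one witness box. So every level $a$ contains a box whose last four sides are all disjoint from those of $B$; choose the first such box. Put $p_k(a)=+$ if $B$ lies above it in coordinate $k$, and $p_k(a)=-$ otherwise. We call $(p_2(a),\dots,p_5(a))$ the \emph{pattern} of $B$ at level $a$. Each $p_k(a)$ is nonincreasing in $a$, and
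\begin{equation}\label{eq:marks}
 p_k(a)=-\ \Longrightarrow\ x_k<q_k^a\text{ on }B,\qquad
 p_k(a+1)=+\ \Longrightarrow\ x_k>q_k^a\text{ on }B.
\end{equation}
In particular, $x_k\ge q_k^a$ forces $p_k=+$ at levels up to $a$, and $x_k\le q_k^a$ forces $p_k=-$ at levels above $a$.

\begin{lemma}\label{lem:patterns}
Let $B$ respect the witness and carry a type $\tau'$ with neighbourhoods $N'$.
\begin{enumerate}[label=(\alph*)]
\item If $B\subseteq\{x_1\ge t\}$ and $\tau'$ is elementary or split, then each pattern of $B$ is $(+,+,+,+)$, $\pR_j$ or $\pR_{hj}$.
\item If $B\subseteq\{x_1\le t\}$ and $\tau'$ is elementary, then each pattern of $B$ is $(-,-,-,-)$, $\pL_j$, or $\pL_{hj}$ with $h\ne1$.
\end{enumerate}
Here $1\le j\le4$ and $1\le h<j$. In the respective cases, the patterns have the following definitions and consequences.
\begin{center}
\upshape
\begin{tabular}{@{}lll@{}}
\toprule
Pattern & Definition & Consequence\\
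\midrule
$\pR_j$ & $p_k=+$ exactly for $k\le j$ & $N'(j)=N(1)$\\
$\pR_{hj}$ & $p_k=-$ exactly for $h<k\le j$ & $N(\{0,j\})$, $N'(\{h,5\})$ are complementary triples\\
$\pL_j$ & $p_k=+$ exactly for $k>j$ & $N(j)\cap N'(\{0,5\})=\emptyset$\\
$\pL_{hj}$ & $p_k=+$ exactly for $h<k\le j$ & $N(\{h,5\})$, $N'(\{0,j\})$ are complementary triples\\
\bottomrule
\end{tabular}
\end{center}
In case (a), over all levels, $B$ has at most one pattern of the form $\pR_j$ and at most one of the form $\pR_{1j}$.
\end{lemma}
\begin{proof}
Let $\sigma=(+,p_2,\dots,p_5)$ in case (a), and $\sigma=(-,p_2,\dots,p_5)$ in case (b). By~\ref{g:orthant}, applied from the chosen witness box to $B$,
\[
 N(G)\cap N'(S)=\emptyset.
\]
Among the pieces that do not slide, growing and shrinking pieces alternate. Their total number is two more than the number of sign changes in $\sigma$. If this total is at least five and $\tau'$ is elementary, then~\eqref{eq:surplus} gives $|N(G)|+|N'(S)|\ge7$. If it is at least five and $\tau'$ is split, then piece $0$ grows, so $|G|=3$ and $|S|\ge2$. Again $|N(G)|+|N'(S)|\ge4+3$.

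Hence $\sigma$ has at most two sign changes, which gives the listed patterns. For the four rows, $(G,S)$ is respectively
\[
 (\{0,5\},\{j\}),\qquad(\{0,j\},\{h,5\}),\qquad(\{j\},\{0,5\}),\qquad(\{h,5\},\{0,j\}).
\]
The consequences follow from~\eqref{eq:surplus} and the fact that $N(1)$ is the complement of $N(\{0,5\})$. The pattern $\pL_{1j}$ is excluded because $|N(\{1,5\})|=4$.

Distinct patterns $\pR_j,\pR_{j'}$ would give $|N'(\{j,j'\})|=2$. Distinct patterns $\pR_{1j},\pR_{1j'}$ would give $|N(\{0,j,j'\})|=3$. Both contradict~\eqref{eq:surplus}.
\end{proof}

\subsection{Cutting through a witness}\label{sec:cut}

Call the $H$ levels $a=1,6,11,\dots,Q-4$ \emph{base levels}. For each, define three subsets of the cube $[-1,2]^4$ with coordinates $x_2,\dots,x_5$:
\begin{align*}
 Y_0^a&=\begin{cases}
 \{x_5\le q_5^{a+2}\}\cup\{x_3\le q_3^a\},&\text{if }|N(\{2,3\})|\ge4,\\
 \{x_5\le q_5^{a+2}\},&\text{if }|N(\{2,3\})|=3,
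 \end{cases}\\
 Y_1^a&=\{x_2\le q_2^{a+3},\ x_5\le q_5^{a+2}\},\\
 Y_2^a&=Y_1^a\cup\{x_2\le q_2^a,\ x_4\le q_4^{a+1}\}.
\end{align*}
The sets $Y_0^a$ are the \emph{candidates} before time $t$. The sets $Y_1^a$ and $Y_2^a$ are the candidates after time $t$. Their boundaries and interiors are taken relative to the cube. The next lemma shows that, on each of a few time intervals, the boundary of some candidate can be cleared.

\begin{lemma}\label{lem:lateral}
One can divide $[-1,t]$ and $[t,2]$ into $O(\lambda)$ closed intervals $J$, choose a candidate $Y_J$ of the appropriate side for each, and add $O(\lambda)$ numbers to $X$, so that every $J\times\partial Y_J$ is a union of clear tiles.
\end{lemma}
\begin{proof}
We treat the two sides of $t$ separately. On each side we refine the boundaries of all candidates simultaneously, and show that they cannot all be blocked at the same times.

\medskip\noindent\emph{Step 1: simultaneous refinement.}
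Form a product with one time axis and four further axes for each candidate. Its dimension is at most $d_*$. Start with the undivided time interval, and with the marks on the other axes. Declare a cell $J\times\prod_YC_Y$ active if, for every candidate $Y$, the box $C_Y$ has a facet $F_Y\subseteq\partial Y$ for which $J\times F_Y$ is not clear. Each candidate is a union of initial cells, so by~\ref{g:sub} the parent of an active cell is active. An active cell of diameter at most $\theta$ gives a solution.

Refine this grid. If no active cell remains, then each time interval $J$ has a candidate $Y$ for which all the boxes $J\times F_Y$ are clear. Adding all division points to $X$ proves the lemma. We show that the refinement cannot return a sufficiently long run.

Suppose that it does. Pass to a subsequence of ten cells in which, for each $Y$, the boxes $J\times F_Y$ lie in one hyperplane $x_k=\text{const}$, lie on the same sides of all marks, have the same patterns, and carry a common type that prevents them from being clear. This type is elementary if $k\in\{3,5\}$, and elementary or split otherwise. All these boxes respect the witness.

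Restrict the direction of the run to time and the four axes of $Y$. Its entry in the fixed coordinate $k$ is zero, since all the cells meet the same hyperplane. For at least one $Y$ the restriction is nonzero, and the boxes $J\times F_Y$ then form a run in $D$. By Lemma~\ref{lem:directions}(b), the time entry is nonzero. After reversing the order if necessary, we have for \emph{every} candidate a run with $\sigma_1=+$ on its boundary. All these runs use the same ten time intervals.

Say that a run belonging to base level $a$ is \emph{pinned} in a coordinate $\ell\in\{2,3,4\}$, other than its fixed one, if $p_\ell(a)=+$ and $p_\ell(a+4)=-$. We claim that every base level has a pinned run with an elementary type, of one of two kinds. Writing $N'$ for the neighbourhoods in that type, these are:
\begin{enumerate}[label=(\Roman*)]
\item the run lies in $x_5=q_5^{a+2}$ and has direction $(+,+,+,+,0)$, and $N'(0),N'(4),N'(5)$ are disjoint sets of two agents;
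\item the run lies in $x_3=q_3^a$ and has direction $(+,+,0,-,-)$, and $N'(\{0,5\})$ and $N'(\{2,3\})$ are complementary triples.
\end{enumerate}
By Lemma~\ref{lem:directions}(b), each of our runs in $x_5=q_5^{a+2}$ is of kind (I).

\medskip\noindent\emph{Step 2: the claim before time $t$.}
Suppose that the run for $Y_0^a$ lies in $x_5=q_5^{a+2}$. Its pattern at level $a+4$ has $p_5=-$. It is not $\pL_{h4}$, because $|N'(\{0,4\})|=4$. Thus $p_4(a+4)=-$. Its pattern at level $a$ is some $\pL_j$, and then $N(j)\subseteq N'(4)$, so $|N(j)|=2$. We show that $j\ne4$, so that the run is pinned in coordinate $4$.

If $|N(\{2,3\})|\ge4$, this part of $\partial Y_0^a$ has $x_3\ge q_3^a$. Hence $p_3(a)=+$ and $j\le2$. Suppose instead that $|N(\{2,3\})|=3$. Every agent in an elementary type has at least two edges, since an agent with one edge would form a block with her piece. In a paired type she has only one edge to $\{0,1,5\}$, so she has an edge to $\{2,3,4\}$. Therefore $|N(4)|\ge3$, and again $j\ne4$.

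The other part of $\partial Y_0^a$ is $\{x_3=q_3^a,\ x_5\ge q_5^{a+2}\}$, and it exists only if $|N(\{2,3\})|\ge4$. A run there has a pattern $\pL_j$ with $j\le2$ at level $a$, and a pattern $\pL_{j'}$ with $j'\ge3$ at level $a+1$. The sets $N(\{j,j'\})$ and $N'(\{0,5\})$ are disjoint, so both have size three. Hence $(j,j')\ne(2,3)$. If $j=1$ the run is pinned in coordinate $2$, and if $j'=4$ it is pinned in coordinate $4$. Moreover, $N'(0)$ meets $N'(5)$. As piece $0$ grows along the run, piece $5$ cannot shrink. Parts (a) and (c) of Lemma~\ref{lem:directions} now show that the run is of kind (II).

\medskip\noindent\emph{Step 3: the claim after time $t$.}
The boundary of $Y_1^a$ consists of the first two sets below, and the boundary of $Y_2^a$ is contained in the union of all four:
\begin{align*}
 F_1&=\{x_2=q_2^{a+3},\ x_5\le q_5^{a+2}\},&
 F_3&=\{x_4=q_4^{a+1},\ x_2\le q_2^a,\ x_5\ge q_5^{a+2}\},\\
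 F_2&=\{x_5=q_5^{a+2},\ x_2\le q_2^{a+3}\},&
 F_4&=\{x_2=q_2^a,\ x_4\le q_4^{a+1},\ x_5\ge q_5^{a+2}\}.
\end{align*}
A box over $F_1$ would have two different patterns of the form $\pR_j$, at levels $a+3$ and $a+4$. A box over $F_3$ would have two different patterns of the form $\pR_{1j}$, at levels $a+1$ and $a+2$. Lemma~\ref{lem:patterns} excludes both.

A run over $F_2$ has $p_2=p_5=-$ at level $a+4$, so its pattern there is $\pR_1=(-,-,-,-)$. It has $p_5(a)=+$. It is therefore pinned unless its pattern at level $a$ is $\pR_{14}=(-,-,-,+)$. On $F_2\cap\partial Y_2^a$ we have $x_2\ge q_2^a$ or $x_4\ge q_4^{a+1}$, so a run for $Y_2^a$ over $F_2$ is pinned.

One case remains: the run for $Y_1^a$ has pattern $\pR_{14}$ at level $a$, and the run for $Y_2^a$ lies over $F_4$. The second run has $p_2=p_4=-$ and $p_5=+$ at level $a+2$, so it too has pattern $\pR_{14}$. Let $N'$ and $N''$ refer to the two types. Then $N'(\{1,5\})$ and $N''(\{1,5\})$ are the same triple, namely the complement of $N(\{0,4\})$. Its subsets $N'(1)$ and $N''(5)$ each have at least two members, so they share an agent $i$.

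Let $B'$ be the last box of the first run, and $B''$ the first box of the second. From $B'$ to $B''$, the cut $x_1$ decreases, $x_2$ increases by~\eqref{eq:marks}, and $x_5$ does not decrease. Hence $u_{i1}-u_{i5}$ strictly increases. This contradicts~\ref{g:conflict} and proves the claim.

\medskip\noindent\emph{Step 4: two pinned runs conflict.}
By the choice of $H$, two base levels $a<a'$ have pinned runs with the same type, the same kind and the same pinned coordinate $\ell$. Since $a'\ge a+5$, \eqref{eq:marks} shows that the second run lies strictly above the first in coordinate $\ell$. It also lies strictly above it in the fixed coordinate.

We can choose a box $B$ of the first run and a box $B'$ of the second whose sides are disjoint in all five coordinates, with $B'$ earlier or later than $B$ as we wish. Indeed, $45$ pairs have the desired time order. In each of the two coordinates not yet considered, each run has ten disjoint sides, so at most $19$ pairs overlap; and $45>2\cdot19$. Let $\sigma\in\{-,+\}^5$ be the direction from $B$ to $B'$. Then $\sigma_\ell=+$, and $N'(G)\cap N'(S)=\emptyset$ by~\ref{g:orthant}.

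For kind (I), choose $B'$ earlier. Then $\sigma_1=-$ and $\sigma_5=+$, so pieces $0$ and $5$ shrink. Since $\sigma_\ell=+$, some piece $j\in\{1,2,3\}$ grows. This gives $N'(j)\subseteq N'(4)$, contradicting~\eqref{eq:surplus} for $\{j,4\}$.

For kind (II), $N'(0)$ meets $N'(5)$, so pieces $0$ and $5$ both grow or both shrink. Any piece $j$ that does the opposite has $N'(j)\subseteq N'(\{2,3\})$, and so $j\in\{2,3\}$ by~\eqref{eq:surplus}. If $\ell=2$, choose $B'$ earlier. Then piece $0$ shrinks and piece $1$ grows, a contradiction. If $\ell=4$, choose $B'$ later. Then pieces $0$ and $5$ grow, so $\sigma_5=-$ and piece $4$ shrinks, again a contradiction.
\end{proof}

Call $Y=\bigcup_J J\times Y_J$ the \emph{lower set} of the witness. Its boundary $\partial Y$, relative to $D$, consists of the sets $J\times\partial Y_J$ and of parts of the $O(\lambda)$ flats $x_1=c$ at which consecutive time intervals meet. The next lemma locates the possible obstacles on those flats.

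\begin{lemma}\label{lem:vertical}
Let $B\subseteq\{x_1=c\}$ respect the witness and have a paired demand graph.
\begin{enumerate}[label=(\alph*)]
\item If $B$ meets $\partial Y$, its $x_5$-side is contained in the span of the witness.
\item Suppose that $B$ has the same pair as the witness. If its $x_5$-side lies entirely above the span, then $B$ is disjoint from $Y$. If it lies entirely below the span, then $B$ is in the interior of $Y$ relative to $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N'$ refer to $\Gamma(B)$. If $p_5(1)=+$ and $p_5(Q)=-$, the $x_5$-side lies in the span and there is nothing to prove. Otherwise $p_5$ is constant over the levels. We compare the last four sides of $B$ with the candidates, using~\eqref{eq:marks}.

Suppose that $p_5=+$ at every level. If $c\ge t$, no pattern is $\pR_{1j}$, because $|N'(\{1,5\})|=4$. So $p_2=+$ at every level, and $B$ misses all $Y_1^a$ and $Y_2^a$. If $c\le t$, each pattern is some $\pL_j$ with $N(j)=N'(1)$. By~\eqref{eq:surplus}, $j$ is the same at every level, so $p_3$ is constant. Thus $B$ either misses all $Y_0^a$ or lies in the interior of all of them, and it misses them if $j=1$. We have $j=1$ when $c=t$, because then $p_2=+$. We also have $j=1$ when $N'(1)=N(1)$, by~\eqref{eq:surplus}.

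Suppose that $p_5=-$ at every level. Then $B$ lies in the interior of all $Y_0^a$. If $c\ge t$, it has the same pattern $\pR_j$ at every level. It lies in the interior of all $Y_1^a$ and $Y_2^a$ if $j=1$, and misses all of them otherwise. We have $j=1$ when $c=t$, because Lemma~\ref{lem:patterns}(b) then gives $p_2=-$. We also have $j=1$ when $N'(1)=N(1)$, because then $N'(j)=N'(1)$.

In both cases $B$ lies strictly on the same side of all candidates available at time $c$. This proves (a), and the cases with $N'(1)=N(1)$ prove (b).
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\Omega$ be a union of five-dimensional tiles, and let a witness be given. While adding $O(\lambda^3)$ numbers to $X$, one can find a final witness and its lower set $Y$ such that:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is a union of tiles, and every four-dimensional tile in $\Omega\cap\partial Y$ is clear;
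\item the time and marks of the final witness belong to $X$, and its span lies in the span of the given witness;
\item either the final witness is the given one, or each of its boxes lies in $\Omega$ and in a cell of the $X$-grid on $D$ as it was at the start of the procedure.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the time and marks of the current witness to $X$, and construct its lower set by Lemma~\ref{lem:lateral}. On each of the $O(\lambda)$ flats $x_1=c$ where time intervals meet, refine the $X$-grid, declaring a cell active if it lies in $\Omega\cap\partial Y$ and is not clear. Add the new division points to $X$. If no active cell remains on any of these flats, we are done.

Otherwise we obtain a run of $10Q$ boxes in $\Omega\cap\partial Y$ with a common elementary graph. By Lemma~\ref{lem:directions}(b), the graph is paired and we may take the direction to be $(0,+,+,+,+)$. By Lemma~\ref{lem:vertical}(a), all the $x_5$-sides lie in the current span. The two halves of the run are witnesses with disjoint spans. One of these spans is at most half as long as the current span, and we repeat with that witness.

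Since every span has length at least $\delta$, there are $O(\lambda)$ repetitions. Each adds $O(\lambda^2)$ numbers to $X$.
\end{proof}

\subsection{The protocol and its query bound}\label{sec:protocol}

The final witness in Lemma~\ref{lem:descent} may have a different pair from the initial one. We therefore measure progress for all fifteen pairs at once. The protocol maintains a certified five-dimensional region $\Omega$ and, for each set $A$ of two agents, a closed interval $I_A$, with the following invariant.
\begin{itemize}
\item[$(*)$] Let $B\subseteq\Omega$ be a box with $x_1$ fixed that lies in a cell of the $X$-grid on $D$. If $\Gamma(B)$ is paired with pair $A$, then the $x_5$-side of $B$ meets $I_A$.
\end{itemize}
Initially $\Omega=D$ and every $I_A=[-1,2]$. Enlarging $X$ and shrinking $\Omega$ preserve $(*)$.

\begin{lemma}\label{lem:phase}
Given $t\in(-1,2)$, one can replace $\Omega$ by a certified subregion contained in $\{x_1\le t\}$ or in $\{x_1\ge t\}$, while maintaining $(*)$ and adding $O(\lambda^4)$ numbers to $X$.
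\end{lemma}
\begin{proof}
Keep a separate \emph{working grid} on the flat $x_1=t$, initially trivial. Call a cell \emph{excused} if its graph is paired, with pair $A$, and its $x_5$-side misses $I_A$. Declare a cell active if its graph is elementary and it is not excused. An elementary subgraph of a paired graph is paired, with the same pair. So the parent of an active cell is active. The intervals $I_A$ will only shrink, which creates no active cells.

Refine the working grid, asking for runs of $31(5Q+2)$ active cells with a common graph. Whenever such a run appears, make the following \emph{detour} and then resume the refinement on the same working grid. The total number of rounds is $O(\lambda)$.

By Lemma~\ref{lem:directions}(b), we may take the direction of the run to be $(0,+,+,+,+)$, and its graph is paired. Divide it into $31$ consecutive groups of $5Q+2$ boxes. The convex hulls of their $x_5$-sides are disjoint. The intervals $I_A$ have at most $30$ endpoints in total, so one of these hulls, say $Z$, contains none. Remove the first and last boxes of that group, and apply Lemma~\ref{lem:descent} to the remaining witness.

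Let the final witness have pair $A$, span $[\alpha,\beta]\subseteq Z$ and lower set $Y$. The $x_5$-sides of its boxes meet $I_A$: by activity if it is the initial witness, and by $(*)$ otherwise. As $Z$ contains no endpoint of $I_A$, it follows that
\[
 [\alpha,\beta]\subseteq Z\subseteq I_A.
\]
Divide the tiles of $\Omega$ into those contained in $Y$ and the rest. Both boundaries are safe by Lemma~\ref{lem:descent}(a), so Lemma~\ref{lem:split} certifies one part. This becomes the new $\Omega$. If it is the part in $Y$, replace $I_A$ by $I_A\cap[-1,\beta]$. Otherwise replace $I_A$ by $I_A\cap[\alpha,2]$.

This preserves $(*)$. A box as in $(*)$ with pair $A$ respects the final witness. In the first case its $x_5$-side meets $[-1,\beta]$ by Lemma~\ref{lem:vertical}(b). It also meets the old $I_A$, which contains $\beta$, so it meets their intersection. The second case is symmetric.

To bound the number of detours, count the combinations of a pair $A$ and an $x_5$-interval of the working grid that meets $I_A$. This count starts at $15$, and each round raises it by $O(1)$. Each detour lowers it by at least one, because the $x_5$-side of one of the two removed boxes met the old $I_A$ and misses the new one. There are therefore $O(\lambda)$ detours, which together add $O(\lambda^4)$ numbers to $X$.

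When no active cell remains, add $t$ and the division points of the working grid to $X$. Every four-dimensional tile in $\Omega\cap\{x_1=t\}$ is now clear. Otherwise the working cell containing it would have an elementary graph and so be excused, and the tile would contradict $(*)$. Split $\Omega$ along $x_1=t$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Start with $D$, which is certified by Lemma~\ref{lem:ends}. Apply Lemma~\ref{lem:phase} at the midpoint of the current time range until this range is shorter than $\delta$. This takes $O(\lambda)$ applications.

Now bisect the other four coordinates. To split along $x_k=c$, where $k\ge2$, add $c$ to $X$ and refine the $X$-grid on that flat, declaring a cell active if it lies in $\Omega$ and is not clear. A run with a common offending type would have $\sigma_1\ne0$ by Lemma~\ref{lem:directions}(b). It would extend over a time range of length at least $\delta$, which is impossible. So refinement leaves no active cell, and after adding the new division points to $X$ we can apply Lemma~\ref{lem:split}. After $O(\lambda)$ such splits the diameter is at most $\theta$, and Lemma~\ref{lem:ends} gives a solution.

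It remains to count queries. The protocol needs only the agents' rankings at corners of boxes. Each point costs at most $36$ value queries, and we store the answers. Let $X$ now denote the final set, together with the division points of any unfinished refinement. Then $|X|=O(\lambda^5)$. A flat is contained in at most $32$ flats, so also $|X(\Phi)|=O(\lambda^5)$.

Call a flat \emph{reachable} if it is obtained from $D$ by fixing coordinates one at a time, each to a value in $X(\Phi)$, where $\Phi$ is the flat before that step. There are $O(\lambda^{25})$ reachable points and $O(\lambda^{20})$ reachable flats of positive dimension. Every tile that we use spans a reachable flat. Every corner examined outside Lemma~\ref{lem:flats} is a reachable point. That lemma is applied only to flats containing a reachable flat of positive dimension, and each application examines $O(\lambda^3)$ points. The total is $O(\lambda^{25})$, and $\lambda=O(\log(L/\eps))$.
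\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Apply Proposition~\ref{prop:transfer} to Theorem~\ref{thm:monotone} with $n=L=6$.
\end{proof}

\subsection{Computation from valuation descriptions}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The parameter $\lambda$ is at most linear in the input length, and $\theta$ and $\delta$ have polynomial bit length. The protocol creates $\poly(\lambda)$ coordinates. Each is a multiple of $1/16$ or the midpoint of two earlier coordinates, so all are dyadic rationals of polynomial bit length. Every score, and hence every demand graph, can thus be computed in polynomial time.

Every grid has constant dimension and $\poly(\lambda)$ division points, so its cells can be listed. Regions are stored as lists of tiles. Lemma~\ref{lem:refine} needs greedy selection followed by exhaustive search among constantly many cells. Lemma~\ref{lem:split} needs one linear system of constant size modulo two for each tile. These operations are performed $\poly(\lambda)$ times, so the total running time is polynomial.
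\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BN} S.~Br\^anzei and N.~Nisan. The query complexity of cake cutting. In \emph{Advances in Neural Information Processing Systems 35}, 2022.
\bibitem{DQS} X.~Deng, Q.~Qi and A.~Saberi. Algorithmic solutions for envy-free cake cutting. \emph{Operations Research} 60 (2012).
\bibitem{FHLT} A.~Filos-Ratsikas, A.~Hollender, M.~Latifian and G.~Tyrovolas. Envy-free cake-cutting for five agents. arXiv:2611.33149, 2026.
\bibitem{FR} P.~Franek and S.~Ratschan. Effective topological degree computation based on interval arithmetic. arXiv:1207.6331, 2012.
\bibitem{HMR} A.~Hollender, G.~Maystre and K.~Risse. On cutting cakes and crossing curves. arXiv:2606.13980, 2026.
\bibitem{HR} A.~Hollender and A.~Rubinstein. Envy-free cake-cutting for four agents. \emph{Journal of the ACM}, 2025.
\bibitem{IM} A.~Igarashi and F.~Meunier. Envy-free division of multi-layered cakes. In \emph{Web and Internet Economics (WINE)}, 2021.
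\bibitem{KRS} Y.~Kawase, B.~Roy and M.~A.~Sanpui. PPAD-completeness of contiguous envy-free cake cutting with additive valuations. arXiv:2610.19690, 2026.
\bibitem{Kearfott} R.~B.~Kearfott. An efficient degree-computation method for a generalized method of bisection. \emph{Numerische Mathematik} 32 (1979).
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{MS} S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\eps$-envy-free cake cutting. arXiv:2611.20890, 2026.
\bibitem{Munkres} J.~R.~Munkres. \emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.
\bibitem{Stromquist} W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly} 87 (1980).
\bibitem{Stromquist2008} W.~Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics} 15 (2008).
\bibitem{Su} F.~E.~Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly} 106 (1999).
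\bibitem{Woodall} D.~R.~Woodall. Dividing a cake fairly. \emph{Journal of Mathematical Analysis and Applications} 78 (1980).
\end{thebibliography}
\end{document}
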